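# Cross varieties of monoids that are not completely regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev proved that a variety of aperiodic monoids is Cross exactly when it excludes 22 specific varieties. We allow arbitrary subgroups and characterize, modulo group theory, all Cross varieties of monoids that are not completely regular. Up to duality, the non-commutative ones fall into four types. Each type is described by explicit identities, supplemented in two cases by a finiteness condition on subgroups of a relatively free group. When the subgroups are nilpotent, the identities alone decide the question.

## 1. Introduction

A variety of algebras is *Cross* if it has a finite basis of identities, a finite generator and a finite lattice of subvarieties. A minimal non-Cross variety is *almost Cross*. Every finite group generates a Cross variety [17], but finite monoids need not do so.

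The first non-group almost Cross varieties of monoids were the variety $\mathbf{Com}$ of commutative monoids [9], the variety of idempotent monoids [21], and two varieties of Jackson [10]. Classifications followed for aperiodic monoids with central idempotents [14], for those with commuting idempotents [4], and for $J$-trivial monoids [5]. Gusev [3, Theorem 4.1] then showed that there are exactly 22 almost Cross varieties of aperiodic monoids. Since there are continuum many almost Cross varieties of groups [12], a description that allows subgroups must be made modulo group theory.

This article gives such a description for every variety of monoids that is not completely regular (Theorem 5.2). No hypothesis is placed on the subgroups. Excluding $\mathbf{Com}$, the almost Cross varieties of groups and Gusev's 22 varieties forces one of four types, and we determine the Cross varieties of each type. For nilpotent subgroups the criterion is purely equational (Corollary 5.3). This fails for solvable subgroups (Remark 5.4).

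Three matters are left open. We do not treat completely regular varieties, and we do not list the new almost Cross varieties. Nor do we decide when the two group-theoretic conditions hold for non-nilpotent groups. They concern groups with a distinguished subgroup or with distinguished elements; for the latter, the theorem of [17] is known to fail [2].

The division into types follows [3]. Type A is close to the varieties studied by Lee [13], depth comes from [8], and stable sets come from [20]. Lemma 4.1 follows the alternating chains of [11, 4, 5], and Lemma 4.6 adapts a construction of Gusev, Li and Zhang [6].

Section 2 collects preliminaries. Section 3 states the conditions and proves them sufficient, and Section 4 proves them necessary. The characterization is assembled in Section 5.

## 2. Preliminaries

In Sections 2–4, $\mathbf V$ is a periodic variety for which $xy$ is an isoterm and whose groups form a Cross variety $\operatorname{Gr}\mathbf V$. Fix $n\ge2$ such that $x^n\approx x^{2n}$ holds, and put
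$$x^\omega=x^n,\qquad \bar x=x^{n+1},\qquad x^{-1}=x^{2n-1},\qquad e_X=\Bigl(\prod_{x\in X}x^\omega\Bigr)^\omega .$$
To *bar* an occurrence of $x$ is to replace it by $\bar x$.

### 2.1. Words and identities

The notation $\operatorname{alf}$, $\operatorname{ini}$ and the terms *simple*, *multiple*, *isoterm* are as in [3]. The simple letters cut a word into *blocks*, possibly empty. The two sides of an identity of $\mathbf V$ have the same simple letters in the same order, so their blocks correspond. A *pin* is the first occurrence of a multiple letter, provided it is the only occurrence of that letter in its block. A set of words is *stable* if it is closed under the identities of $\mathbf V$.

Let $\mathbf d_m=t_1x^\omega t_2y^\omega t_3x^\omega\cdots$, with $m\ge2$ simple letters. Put
$$\beta:\ xtx\approx\bar xtx,\qquad \lambda:\ x^\omega t\approx x^\omega tx^\omega,\qquad \nu:\ x^\omega stx^\omega\approx x^\omega sx^\omega tx^\omega .$$

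**Lemma 2.1.**

1. *If $\mathbf V$ violates $\nu$, then corresponding blocks have equal alphabets.*
2. *If $\mathbf V$ violates $\lambda$, then $x^+t$ is stable.*
3. *If $\mathbf V$ satisfies $xtx\approx xt\bar x$ and violates $\beta$, then $xtx^+$ and $tx^+$ are stable.*

*Proof.* For (1) and (2), take a counterexample and keep only $x$ and the relevant simple letters. Substitute $x^\omega$ for $x$ and multiply by $x^\omega$.

For (3), a counterexample for $xtx^+$ gives, after right multiplication, $xtx\approx x^jtx^l$ with $j\ne1$ and $l\ge1$. If $j=0$, then $xtx\approx tx^2$, which implies $\beta$. If $j\ge2$, apply the identity $n$ times. A counterexample for $tx^+$, multiplied on the left by $x$, is one for $xtx^+$. ∎

### 2.2. Groups

Let $F$ be the free group of $\operatorname{Gr}\mathbf V$ on our alphabet, and let $F(X)$ be the subgroup generated by $X$. The *value* of a word is its image in $F$. The endomorphism $\delta_x$ deletes $x$.

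For a finite set $O$ of letters and $Y\subseteq O$, let $\pi_Y$ delete $O\setminus Y$. Let $D(Y)$ consist of the elements of $\pi_Y(F)$ killed by every $\delta_a$, $a\in Y$. By Higman's lemma [16, Chapter 3], $D(Y)$ lies in the normal closure of each $a\in Y$, in the commutator of any two of these closures, and in $\gamma_{|Y|}(F)$.

**Lemma 2.2.** *Each $w\in F$ is a product of elements $w_Y\in D(Y)$, $Y\subseteq O$, with $w_Y\in\langle\pi_{Y'}w:Y'\subseteq Y\rangle$.*

*Proof.* Run through the sets $Y$ in order of size. Each time put $w_Y=\pi_Yw$ and replace $w$ by $w_Y^{-1}w$. ∎

**Lemma 2.3.** *Suppose $F/N$ is non-abelian, with $N$ fully invariant. There is a prime $p$ dividing the exponent of $F/N$ with the following property. For each $l$ and all large $k$, the element $g^p\prod_{i\le k}[a_i,b_i]$ lies in $K^pK'N$ for no $l$-generated subgroup $K$.*

*Proof.* Take a non-abelian group $G=\langle a,b\rangle$ of least order in $\operatorname{var}(F/N)$. By [15], $G'$ is an elementary abelian $p$-group, and there are two cases. Either $G$ is a $p$-group of class 2, or $G=G'\rtimes\langle b\rangle$ with $a\in G'$ and $b$ of prime order $q\ne p$.

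Map $a_i\mapsto a^{\xi_i}$, $b_i\mapsto b^{\eta_i}$, and all other letters to 1. The exponent sums of the generators of $K$ define a pure sublattice $L\subseteq\mathbb Z^k$ of corank at most $2l$. The group $K$ maps into $G'$ when $\xi,\eta\in L$; in the second case $\eta\in L$ suffices. Then $K^pK'N$ maps to 1.

Let $k>4l$. In the first case choose $\xi,\eta\in L$ with $\xi\cdot\eta\not\equiv0\pmod p$. In the second choose $\eta\in L$ with some $\eta_i\not\equiv0\pmod q$, and let $\xi$ be the $i$th unit vector. In both cases our element has a non-trivial image. ∎

Let $E$ be a monoid of endomorphisms of a group. A family of $E$-invariant subgroups is called *Cross* if it is finite and each member is generated by the $E$-images of finitely many elements. The fully invariant subgroups of $F$ form such a family.

### 2.3. The four types

Consider the identities
$$xyx\approx xy\bar x,\qquad (xy)^\omega(yx)^\omega(xy)^\omega\approx(xy)^\omega,\tag{2.1}$$
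$$xzyxty\approx xzx^\omega yxty,\qquad xt\bar yx\approx xtx^\omega\bar yx,\tag{2.2}$$
$$\kappa_k:\ \mathbf z_k\approx x_0^\omega\mathbf z_k,\quad\text{where }\mathbf z_k=x_0\,x_1x_0\,x_2x_1\cdots x_kx_{k-1}.$$
We say that $\mathbf V$ is of

- **type A** if it satisfies $xzytxy\approx xzytyx$ and $xzxyty\approx xzyxty$, and some word $xt_1x\cdots t_kx$ is not an isoterm;
- **type B** if it satisfies (2.1), $\beta$, $\bar x\bar y\approx\overline{\bar x\bar y}$ and $\bar x\bar y\bar z\bar x\approx\bar x\bar yx^\omega\bar z\bar x$;
- **type C** if it satisfies (2.1) and (2.2) and violates $\lambda$;
- **type D** if it satisfies (2.1), $\lambda$ and some $\kappa_k$.

By M. Sapir's theorem [19], a finitely based periodic variety is locally finite if its groups are locally finite and some Zimin word is not an isoterm. Hence type A, or the identity $xyx\approx xy\bar x$, places $\mathbf V$ inside a finitely based locally finite variety with the same groups.

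The second identity of (2.1) defines the finite monoids whose regular $\mathcal D$-classes are rectangular groups [1, Section 8.1]. Under (2.1), therefore, the minimal ideal of the free monoid of $\mathbf V$ over a finite set $X$ is a rectangular group. It contains $\bar{\mathbf w}$ whenever $\operatorname{alf}(\mathbf w)=X$, and $\mathbf w\mapsto e_X\mathbf we_X$ is a homomorphism into a group. We use the following consequence throughout.

> If $e,f$ lie in this ideal and $\mathbf w$ is a word over $X$, then $e\mathbf wf$ depends only on the value of $\mathbf w$.

In particular, the idempotents generate an aperiodic submonoid.

Most of our identities say that two factors commute. The symbols $y^\uparrow$ and $y^\downarrow$ both stand for $y^\omega$. Let $\mathbf a,\mathbf b$ be built from the letters $x,y$, with or without arrows, and from other letters, called *group letters*. Then $\mathbf c\langle\mathbf a\,\|\,\mathbf b\rangle\mathbf d$ denotes the identity
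$$\mathbf c\,e^-\mathbf a\mathbf b\,e^+\,\mathbf d\approx\mathbf c\,e^-\mathbf b\mathbf a\,e^+\,\mathbf d .$$
Here $e^-=e_X$, where $X$ consists of the group letters and the letters marked $\downarrow$. The word $e^+$ is defined likewise with $\uparrow$. We write $\varepsilon^w=w^{-1}\varepsilon w$, and $\Gamma$ denotes a supply of group letters.

### 2.4. Identities in boundedly many letters

*Bounded* will mean bounded in terms of $\mathbf V$ alone. Given $\mathbf W\subseteq\mathbf V$, an identity is *derivable* if it follows from identities of $\mathbf W$ in boundedly many letters.

**Lemma 2.4.** *Let $\mathbf V$ be locally finite. Suppose that, for each $\mathbf W\subseteq\mathbf V$ having $xy$ as an isoterm, all identities of $\mathbf W$ are derivable. Then $\mathbf V$ is Cross.*

*Proof.* Any other subvariety $\mathbf W$ is commutative, a group variety, or completely regular and contains the semilattices. The first two cases need only boundedly many letters. In the third, barring all letters turns an identity of $\mathbf W$ into an equivalent identity that holds in $\mathbf W\vee\mathbf M(xy)\subseteq\mathbf V$.

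So all subvarieties are defined in a fixed number of letters. Local finiteness makes $\mathbf V$ finitely based with finitely many subvarieties, and hence finitely generated [11, Lemma 2.1]. ∎

Conversely, let $\mathbf W$ be finitely based. Consider one step of a deduction from its basis, with a fixed number of occurrences marked. Cut the images of the letters at the marked places. The step then has the form $\psi(\mathbf a)\to\psi(\mathbf b)$, where $\mathbf a\approx\mathbf b$ holds in $\mathbf W$ and has a number of letters independent of the step. Each marked occurrence is the image of an occurrence of the same letter. We call this *splitting* the step.

## 3. Certain Cross varieties

In each sufficiency proof, $\mathbf W\subseteq\mathbf V$ has $xy$ as an isoterm and $\mathbf u\approx\mathbf v$ holds in $\mathbf W$. We show that this identity is derivable.

### 3.1. Varieties of type A

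The condition for this type is:

**(A)** $\mathbf V$ satisfies $\nu$, or $xtx^\omega\approx\bar xtx^\omega$, or $\sigma_m:\ xy\mathbf d_m\approx yx\mathbf d_m$ for some $m$.

**Proposition 3.1.** *A variety of type A satisfying* (A) *is Cross.*

*Proof.* Fix a non-trivial identity $xt_1x\cdots t_kx\approx x^{f_0}t_1\cdots t_kx^{f_k}$ of $\mathbf V$. We first find a bounded $K$ with the following properties.

*If $\mathbf W$ violates $\nu$, an occurrence of $x$ with $K$ others on each side may be barred.* Indeed, all $f_i\ge1$ and some $f_i\ge2$, so we may apply the identity $n$ times.

*If $\mathbf W$ satisfies $\nu$, then $x^\omega$ may be inserted at any place with $K$ occurrences of $x$ on each side.* Indeed, enough occurrences produce a factor $x^n$. If some $f_i\ge2$, use the identity repeatedly on powers of $x$. Otherwise some $f_i=0$, and the reversed identity inserts $x$ repeatedly. Do this on both sides of the place, apply $\nu$, and undo.

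In type A, adjacent occurrences of multiple letters commute unless both are first occurrences. So we can gather the occurrences of one or two chosen letters within each block. It therefore suffices to perform two kinds of step:

- correct the exponent of $x$ in the first block where it is wrong, using the restriction of $\mathbf u\approx\mathbf v$ to $x$ and the simple letters;
- once all exponents agree, transpose consecutive first occurrences of $x,y$ in a block, using the restriction to $x,y$ and the simple letters.

It remains to bound the number of simple letters. Mark the block in question and the blocks containing the first and last $K$ occurrences of each chosen letter. Delete the simple letters that do not border a marked block. An unmarked run of blocks merges into some $x^iy^j$.

Suppose the $\omega$-powers of the letters present in each run can be inserted at one place of that run. Then $\mathbf u$ equals an instance of the merged word, with the surplus absorbed by neighbouring simple letters, and the merged identity performs the step. The insertion is possible under $\nu$, and otherwise when each run involves a single letter.

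If $\mathbf W$ violates $\nu$, we therefore also mark the blocks where the letter changes. This is a bounded number of blocks unless $x$ and $y$ alternate very often. In that case either $\sigma_m$ performs the transposition, or the second alternative of (A) bars both first occurrences. In the latter event the restricted identity implies $x^\omega y^\omega\approx y^\omega x^\omega$, which performs it. ∎

### 3.2. Varieties of types B and C

Put
$$R_m:\ \langle x^\downarrow\|y^\downarrow\rangle\mathbf d_m,\qquad H_m:\ \langle x^\downarrow\|(y^\uparrow)^g\rangle\mathbf d_m,\qquad P_m:\ \langle x\|y^g\rangle\mathbf d_m,$$
$$R^*:\ \langle a^g\|y^\downarrow\rangle\,ty^\omega sa^\omega,\qquad P^*:\ \langle a\|x\rangle\,tx^\omega sa^\omega .$$
Let $C$, $N_0^\downarrow$ and $N_1^\downarrow$ consist of the $w\in F$ for which the variety satisfies, respectively,
$$ewe\,t\,e\approx e\,t\,ewe\quad(e=e_{\operatorname{alf}(w)}),\qquad \langle w\|y^\downarrow\rangle,\qquad \langle w\|y^\downarrow\rangle ty^\omega .$$
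Define $N_0^\uparrow$ and $N_1^\uparrow$ dually. These are fully invariant subgroups, $C$ is central, and $C\subseteq N_0^\downarrow\subseteq N_1^\downarrow$.

Now split the group letters into two infinite sets $\Gamma$ and $H$. Let $M(\mathbf V)$ consist of the $w\in F(\Gamma\cup H)$ for which $\mathbf V$ satisfies
$$e\,wy\,e\;t\,f\approx e\,yw\,e\;t\,f\mathbf cf\tag{3.1}$$
for some word $\mathbf c$ over $H\cup\{y\}$. Here $e=e_{\operatorname{alf}(w)}$ and $f=(y^\omega e_{H\cap\operatorname{alf}(w)})^\omega$.

Let $\mathcal M$ be the family of subgroups $M$ with $M(\mathbf V)\subseteq M\subseteq F(\Gamma\cup H)$ that have two properties. They are invariant under the endomorphisms preserving $F(H)$, and they contain $[\varphi(w),g]$ for every $w\in M$, every $g$ and every endomorphism $\varphi$.

The conditions are:

**(B)** $\mathbf V$ satisfies $R^*$, some $R_m$, and their duals.

**(C1)** $\mathbf V$ satisfies $R^*$, some $R_m$ and some $H_m$.

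**(C2)** $\mathbf V$ satisfies $H_2$, or $F'\subseteq N_0^\uparrow N_1^\downarrow$.

**(C3)** One of the following holds:

- (a) $\mathbf V$ satisfies $\beta$;
- (b) $\mathbf V$ satisfies some $P_m$, and also $P_4$ or $P^*$;
- (c) $\mathbf V$ satisfies $\nu$, and $\mathcal M$ is Cross.

In both types, $x^\omega$ may be inserted between two occurrences of $x$ in one block. In type C the left occurrence may even lie in an earlier block. Indeed, (2.2) carries $x^\omega$ leftwards one letter at a time, and then erases the intermediate copies.

We prepare $\mathbf u$ and $\mathbf v$ as follows. If $\mathbf W$ satisfies $\beta$, bar all pins. If it satisfies $\nu$, insert $x^\omega$ into every block where this is permitted by $\nu$ or, when they hold, by $\lambda$ or its dual. By Lemma 2.1, corresponding blocks now have the same alphabets and pins. In type B, replace each block $\mathbf b$ by $\bar{\mathbf b}$.

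Within a block, unless $x$ is a pin, write its first occurrence as $x^\omega x$ and its last as $xx^\omega$. The two new factors are the *opening* and the *closing* of $x$, and $x$ is *alive* between them. In type C, a letter that occurs in an earlier block is alive from the start of the block and has no opening.

Openings, closings and pins are *events*. The factors into which the events cut the blocks are *gaps*. A gap may be replaced by any word of the same value over the letters alive in it. Letters common to two blocks are simultaneously alive somewhere in the later block; in type B this is also true of the earlier one.

To *shift* an event $\varepsilon$ by $w$ is to replace it by $w\varepsilon w^{-1}$, where the letters of $w$ are alive on both sides. Let $\alpha(\varepsilon)$ be the value of the prefix before $\varepsilon$, with the simple letters erased.

For a closing $\varepsilon$ of $y$, we define a normal subgroup $N_\varepsilon$. If $y$ occurs in no later block, it is the normal closure of $N_0^\downarrow$ and $y$. Otherwise it is the normal closure of $N_1^\downarrow$ and all letters occurring in or after the next block that contains $y$. For openings the definition is dual.

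In the rest of this subsection, values and subgroups refer to $\mathbf W$. Conditions on $\mathcal M$ are applied to preimages in the free group of $\operatorname{Gr}\mathbf V$.

**Lemma 3.2.**

1. *The prefixes of $\mathbf u$ and $\mathbf v$ before a simple letter have values congruent modulo $C$. An element of $C$ can be moved derivably between any two gaps in which its letters are alive.*
2. *For an opening or closing $\varepsilon$, we have $\alpha_{\mathbf u}(\varepsilon)\equiv\alpha_{\mathbf v}(\varepsilon)\pmod{N_\varepsilon}$. Under* (B) *or* (C1), *shifts by elements of $N_\varepsilon$ are derivable.*
3. *In type C, suppose both sides have the form $\mathbf ay\mathbf b\,t\,\mathbf c$, where $\mathbf a,\mathbf b$ are over $\Gamma\cup H$, and $\mathbf c$ is over $H\cup\{y\}$ and contains $y$. Then the two values of $\mathbf a$ are congruent modulo $M(\mathbf W)$. Moreover, $C\subseteq M(\mathbf W)\in\mathcal M$.*

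*Proof.* (1) Delete the other simple letters, substitute $ete$ for $t$, multiply by $e$ on both sides, and cancel. Moves are derivable because $C$ is fully invariant.

(2) Consider a closing of $y$. Keep only the simple letter preceding the next block that contains $y$, if there is one. Delete the other multiple letters that occur after it, and substitute $y^\omega$ for $y$. Surround the first block by $e^-$ and $e^+$ and cancel. This gives the identity defining $N_0^\downarrow$ or $N_1^\downarrow$ for the discrepancy.

Shifts by the additional generators of $N_\varepsilon$ are instances of $R^*$. Openings are dual. In type C they are first occurrences, so only $N_0^\uparrow$ is involved.

(3) The same cancellation gives (3.1) for the discrepancy $w$, except that $yw$ is replaced by some $ywz$. Deleting $y$ shows that $z\in C\cap F(H)$, so $z$ can be moved into $\mathbf c$.

Clearly $M(\mathbf W)$ is an invariant subgroup containing $C$. Substituting $\bar g$ for $y$ in (3.1) and using (1) gives $[w,g]\in C$. Hence $M(\mathbf W)\in\mathcal M$. ∎

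**Proposition 3.3.** *A variety of type B satisfying* (B)*, or of type C satisfying* (C1)–(C3)*, is Cross.*

*Proof.* **Step 1: the events of $\mathbf u$ and $\mathbf v$ occur in the same order.** Consider the first gap where the values differ. Let $X$ be its set of alive letters and $w\in F(X)$ the discrepancy. Since $X\ne\emptyset$, the gap is followed by an event $\varepsilon$, with letter $y$ say. We remove $w$, changing only later gaps.

If $\varepsilon$ is an opening, use Lemma 3.2(2).

Suppose $\varepsilon$ is a closing, and delete the multiple letters outside $X$. The discrepancies $z_l$ of the block values lie in $C$, have product 1, and are trivial for earlier blocks. The commuting deletions decompose the abelian group $C\cap F(X)$ into the direct product of its subgroups $C\cap D(Y)$, $Y\subseteq X$.

A non-trivial $Y$-component of the current discrepancy must therefore be compensated in a later block containing $Y$. Move it there. Now the restricted values of the current block agree. So $w$ equals a quotient of the two suffixes after $\varepsilon$, and does not involve $y$. Lemma 3.2(2) removes it.

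Suppose $\varepsilon$ is a pin. In case (C3c), apply Lemma 3.2(3), with $H$ the letters of $X$ that occur in the block of the second $y$. Since $\mathcal M$ is Cross, the required identity (3.1) is derivable.

In case (C3b) the groups are abelian, so we may treat one letter $a\in X$ at a time. Restrict the identity to $a$, $y$ and the later simple letters, and cancel as above. We obtain an identity that moves the required power of $a$ across the pin. If $a$ and $y$ share a later block or alternate more than $m$ times, then $P_m$ does this instead. Otherwise merge each run of blocks involving the same letter. This leaves boundedly many letters and still applies to $\mathbf u$.

**Step 2: transposing events.** Suppose the orders differ. Then some adjacent events $\varepsilon,\varepsilon'$ of $\mathbf u$, with letters $x,y$ and gap $g$, are reversed in $\mathbf v$. It suffices to transpose them derivably without disturbing the order of the other events.

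Two openings in type B are dual to two closings. In type C, openings and pins are first occurrences. If two of these are reversed, then $\mathbf W$ contains no non-trivial left zero semigroup. Its minimal ideals are then right groups, so $N_0^\uparrow=F$ and two openings transpose freely.

For the remaining pairs, delete the earlier simple letters, and all multiple letters other than $x$, $y$ and those alive in $g$. Insert idempotents and cancel, by multiplication and by substitution for the later simple letters. We obtain an identity of $\mathbf W$,
$$e^-\varepsilon g\varepsilon'e^+\prod t_if_i\approx e^-g_1\varepsilon'g_2\varepsilon g_3e^+\prod t_if_i\mathbf c_if_i,\tag{3.2}$$
where $f_i$ is the idempotent on the alphabet of the corresponding restricted block. It applies to $\mathbf u$ and performs the transposition, though it may have many letters.

It follows that one direction suffices for each pair of kinds of event. For the other direction, let $\mathbf u_1$ be the result of (3.2). Transpose back derivably in $\mathbf u_1$, and compare the outcome with $\mathbf u$ by Step 1.

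Call the *horizon* the first later block containing one of $x,y$ whose event is a closing or a pin. The blocks before it may be merged into the current one. We call $g$ *good* if it involves neither $x$ nor $y$ and one of the following holds.

- We have $g=g_0^l$, no letter of $g_0$ occurs from the horizon on, and some substitution maps $g_0$ to a single letter $\gamma$. This includes $g=1$. We then take (3.2) with gap $\gamma^l$ and substitute $g_0$ for $\gamma$.
- One of the events is not a pin, and its letter does not occur from the horizon on. We then take (3.2) with trivial gap and substitute a conjugate of the $\omega$-power for that letter.

Every element of $F$ is congruent modulo $F'$ to a power $g_0^l$ of an element that some substitution maps to $\gamma$.

For a good gap, only the number of simple letters remains to be bounded. Suppose one event is a pin and (C3c) holds. Then keep only the simple letters preceding the blocks of the second occurrences of the pins; by the preparation, the merged identity still applies. Otherwise argue as in Step 1. Long alternation, or a common block, allows $R_m$, $H_m$ or $P_m$, and short alternation allows merging.

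It remains to make the gap good, or to transpose directly.

*Two closings.* In $\mathbf v$, the rest of the block after $\varepsilon$ does not contain $y$. So Lemma 3.2 gives $g\equiv\delta_yg\pmod{N_\varepsilon}$, and we shift $\varepsilon$ to remove $y$ from $g$. If one of the letters does not occur later, the gap is good.

Otherwise let $N$ be the larger of $N_\varepsilon$ and $N_{\varepsilon'}$. Identifying $x$ with $y$ gives $\alpha_{\mathbf u}(\varepsilon')\equiv\alpha_{\mathbf v}(\varepsilon)\equiv\alpha_{\mathbf u}(\varepsilon)\pmod N$. Hence $g\in N$, and one shift makes $g$ trivial.

*A closing followed by an opening.* The gap is good unless both letters occur from the horizon on. In that case either $H_2$ applies, or (C2) lets us shift the two events until the gap is good.

*A closing followed by a pin.* If $x$ does not occur later, the gap is good. Otherwise, in case (C3c), $\nu$ performs the transposition. In case (C3b), substituting one idempotent for $x$ and $y$ in $P_m$ gives $N_1^\downarrow=F$, so the gap can be made trivial.

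*A pin followed by an opening.* Here $N_0^\uparrow=F$, so the gap can be made trivial.

*Two pins, case* (C3c). Restrict to $x,y$ and the simple letter preceding the horizon. Lemma 3.2(1) gives $F'\subseteq C$. Choose a pin whose letter occurs at the horizon, and substitute $\bar a$ for the other letter. Lemma 3.2(3) gives $H\subseteq M(\mathbf W)$. So commutators, and all letters occurring from the horizon on, can be moved across the chosen pin. The gap becomes good.

*Two pins, case* (C3b). The groups are abelian, so $P^*$ makes the gap good. Suppose instead that $P_4$ holds. By conjugation, it applies to both orders of alternation. If it does not apply to $\mathbf u$, then after merging and renaming the later blocks have the pattern $x,y$ or $y,x,y$. In the two-letter identity, substitute $\bar a$ for $y$, delete all simple letters before the one preceding the block of $x$, and move an element of $C$. This yields $P^*$ in $\mathbf W$. ∎

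### 3.3. Varieties of type D

Put
$$S:\ xsyt\langle x^\uparrow\|(y^\uparrow)^g\rangle,\qquad O_1:\ asyt\langle a^g\|y^\uparrow\rangle,$$
$$O_2:\ yzat\langle a\|y^\uparrow\rangle rz,\qquad O_3:\ yt\langle[g,f]\|y^\uparrow\rangle,$$
$$G_1:\ azyt\langle a^g\|y^\uparrow\rangle h^\omega z,\qquad G_2:\ yzat\langle a^g\|y^\uparrow\rangle h^\omega z,$$
$$G_3:\ azbsyt\langle[a^g,b^f]\|y^\uparrow\rangle h^\omega z,\qquad G_4:\ yz'azbt\langle[a^g,b^f]\|y^\uparrow\rangle h^\omega zrz',$$
$$G_5:\ xzyt\langle x^\uparrow\|(y^\uparrow)^g\rangle h^\omega z .$$
The identities $O_1$–$O_3$ imply $G_1$–$G_4$. Let
$$\mathbf c_{i,j}=a_1s_1\cdots a_is_i\;y\;z_1a_{i+1}\cdots z_ja_{i+j}.$$
Let $N_{i,j}$ be the subgroup of all $w\in F(\{a_1,\dots,a_{i+j}\}\cup\Gamma)$ for which $\mathbf V$ satisfies
$$\mathbf c_{i,j}\,t\,\langle w\|y^\uparrow\rangle\,rz_1\cdots z_j .\tag{3.3}$$
Write $D_l=D(\{a_1,\dots,a_l\})$, taken in the same group. Let $\mathcal N_{i,j}$ be the family of subgroups between $N_{i,j}$ and $N_{i,j}D_{i+j}$ that are invariant under the endomorphisms fixing all $a_l$.

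The conditions are:

**(D1)** $\mathbf V$ satisfies $O_1$, or all of $G_1$–$G_4$.

**(D2)** $\mathbf V$ satisfies $S$, or all of $O_1$–$O_3$ and $G_5$.

**(D3)** For some $c\ge1$, we have $D_c\subseteq N_{i,j}$ whenever $i+j=c$, and $\mathcal N_{i,j}$ is Cross whenever $i+j\le c$.

A letter is *active* at a place if it has occurred twice before that place. By (2.1) and $\lambda$, a word in active letters may be replaced by any other such word of the same value.

Write $\mathbf u=x_1\mathbf s_1\cdots x_r\mathbf s_r$, where the $x_i$ are the first occurrences. The words $\mathbf s_i$ are the *chambers*. Let $\rho(i)$ be the index of the chamber containing the second $x_i$, with $\rho(i)=\infty$ if $x_i$ is simple. Let $A_j=\{x_i:\rho(i)\le j\}$. The *profile* of $\mathbf u$ is the pair $(\operatorname{ini}(\mathbf u),\rho)$. An *extension* of a word is obtained by inserting non-first occurrences.

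The basic tool is the following *covering* substitution. Let $\mathbf a=y_1\mathbf r_1\cdots y_l\mathbf r_l$, where $\mathbf r_j$ consists of letters among $y_1,\dots,y_j$ and letters of a word $\mathbf p$. Assign a word $\mathbf w_i$ to each $y_i$, and assign to each letter of $\mathbf p$ that letter itself. Suppose that, for every letter of $\mathbf r_j$, all letters of its assigned word are active after $\mathbf p\mathbf w_1\cdots\mathbf w_j$. Put
$$\varphi(y_1)=\mathbf w_1,\qquad\varphi(y_j)=\varphi(\mathbf r_{j-1})^{-1}\mathbf w_j .$$
By induction,
$$\mathbf p\,\varphi(\mathbf a)\,\varphi(\mathbf r_l)^{-1}\approx\mathbf p\,\mathbf w_1\cdots\mathbf w_l.\tag{3.4}$$
Correcting factors of value 1 may be omitted.

In particular, suppose the two sides of an identity have the same active letters before a common tail that begins with a first occurrence. Then we may replace the tail by any tail with the same profile. We may also insert or remove a word in active letters just before it.

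Simple letters have *depth* 0. For any other $x_i$, the depth is one more than the least depth of an $x_j$ with $i<j\le\rho(i)$. The depth is infinite if this recursion does not reach a simple letter. A word is *reduced* if every $x_i$ has depth less than $k$ or satisfies $\rho(i)=i$, where $\kappa_k$ holds in $\mathbf V$.

**Lemma 3.4.**

1. *The first occurrence of a letter of depth at least $k$ may be barred. Hence every word has a derivably equal reduced extension.*
2. *In a reduced word, any partition of the indices into boundedly many intervals has a bounded refinement with this property: for each interval $I$, the number $\rho(I)=\max_{i\in I}\rho(i)$ is infinite or is the right end of an interval.*

*Proof.* (1) Put $i_0=i$ and $i_{l+1}=\max\{\rho(j):i\le j\le i_l\}$. Letters with indices in $[i,i_l]$ have depth at least $k-l$, so $i_1,\dots,i_k$ are finite. Apply (3.4) to $\mathbf z_k$. Assign $x_i$ to its first letter, and to the others the successive factors ending with the chambers $i_1,\dots,i_k$. Now use $\kappa_k$.

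(2) Start with $b$ intervals. Going from left to right, cut after $\rho(I)$ whenever it is finite. Write $I\to J$ if $J\ne I$ and $\rho(I)=\max J$. The final intervals are covered by $b$ chains of this relation. So at most $b$ intervals have no successor. Also, each interval is reached or jumped over by at most $b$ arrows.

Let $n_d$ count the intervals containing a letter of depth at most $d$. Then $n_0\le b$ and $n_{d+1}\le(b+1)n_d$. An interval with no letter of depth less than $k$ has no successor. Hence there are at most $b(b+1)^{k-1}+b$ intervals. ∎

In (2), choose from each interval a *representative* with maximal $\rho$, and assign to it the factor $\prod_{i\in I}x_i\mathbf s_i$. By (3.4), the word equals an instance of its restriction to the representatives, followed by a correcting factor. We call this a *bounded cover*. Boundedly many prescribed letters can be made singleton intervals. The construction also applies to a suffix starting at a first occurrence.

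**Lemma 3.5.** *Let $\mathbf u$ be reduced and $y=x_{j+1}$. Suppose $x_{j+1},\dots,x_r$ first occur in this order in $\mathbf v$. Let $\alpha,\alpha'$ be the values of the prefixes of $\mathbf u,\mathbf v$ before $y$, restricted to $A_j$. Then $\alpha\equiv\alpha'$ modulo a fully invariant subgroup $N$ with the following property. Any element of $N\cap F(A_j)$ can be derivably inserted just before $y$, at the cost of extending the rest of $\mathbf u$.*

*Proof.* Take a bounded cover $\mathbf a$ of the suffix starting at $y$, with $y$ a singleton. Let $N$ consist of the $w$ for which $\mathbf W$ satisfies $ew\mathbf a\approx e\mathbf b$, where $e$ is the idempotent on the group letters and $e\mathbf b$ extends $e\mathbf a$ after the first $y$.

By (3.4), $e\mathbf b$ again equals an instance of $e\mathbf a$, up to a right factor. So $N$ is closed under products and is a fully invariant subgroup. The insertions are therefore derivable.

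Restrict $\mathbf u\approx\mathbf v$ to $A_j$ and the representatives, and multiply on the left by $e\alpha'^{-1}e$. Use (3.4) to turn the left tail into $\mathbf a$. The right tail becomes an extension of $\mathbf a$. Hence $\alpha'^{-1}\alpha\in N$. ∎

**Lemma 3.6.** *Let $\mathbf W$ satisfy $\mathbf ct\mathbf m\mathbf q\approx\mathbf ct\mathbf m'\mathbf q'$, where $t$ does not occur in $\mathbf c\mathbf m\mathbf m'$. Let $X$ contain the letters of $\mathbf m\mathbf m'$. Suppose $\mathbf q$ is empty or begins with a first occurrence of a letter outside $X$. Suppose $y$ occurs once in $\mathbf c$ and occurs in both $\mathbf m$ and $\mathbf m'$. Let $\alpha,\alpha'$ be the values of the prefixes of $\mathbf m,\mathbf m'$ before $y$. Then $\mathbf W$ satisfies*
$$\mathbf ct\langle\alpha'^{-1}\alpha\,\|\,y^\uparrow\rangle\mathbf q,$$
*with group letters $X\setminus\{y\}$.*

*Proof.* Put $e=e_{X\setminus\{y\}}$. Substituting $te$ and $t(e\mathbf m')^\omega$ for $t$ gives two identities whose right sides are equal in $\mathbf V$. Hence
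$$\mathbf cte\,\alpha y^\omega\alpha^{-1}\mathbf m\mathbf q\approx\mathbf cte\,\alpha'y^\omega\alpha'^{-1}\mathbf m\mathbf q .$$
Substitute $te\alpha'^{-1}$ for $t$ and restore the tail by (3.4). ∎

**Lemma 3.7.** *Assume* (D3). *Consider a word $\mathbf cte_Oy^\omega\mathbf q$ with the following properties:*

- *$y$ occurs once in $\mathbf c$, and no simple letter lies between $y$ and $t$;*
- *the displayed $t$, and the first letter of $\mathbf q$ if there is one, are first occurrences;*
- *all chambers of $\mathbf c$ have value 1;*
- *$O\subseteq\operatorname{alf}(\mathbf c)\setminus\{y\}$ contains the letters multiple in $\mathbf c$.*

*Then every identity $\mathbf ct\langle w\|y^\uparrow\rangle\mathbf q$ of $\mathbf W$ with group letters $O\cup\Gamma$ is derivable.*

*Proof.* Reduce the word, adding barred letters of $\mathbf c$ to $O$. If $y$ gets barred, there is nothing to prove. The valid words $w$ form a subgroup $N$, and the derivable ones also form a subgroup. Both are invariant under substitution for $\Gamma$.

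Order $O$ by decreasing $\rho$, and use this order to break ties between representatives. Order the subsets of $O$ by size, and then lexicographically. Put
$$L_Y=\{\pi_Yw:\ w\in N,\ \pi_{Y'}w=1\text{ for all }Y'<Y\}\subseteq D(Y).$$
By induction along this order, it suffices to attain each element of $L_Y$ by a derivable $w$ of this kind.

The first occurrences of the letters of $Y$ make our context an instance of the context of (3.3), with $i+j=|Y|$. The images of the $z_l$ contain no simple letter, so they can be appended at the end. If $|Y|\ge c$, use $c$ of these letters and regard the others as group letters. Then all of $D(Y)$ is derivable.

Let $|Y|<c$. The elements of $N_{i,j}$ are derivable and normalize $L_Y$, and $L_YN_{i,j}\in\mathcal N_{i,j}$. By (D3), it suffices to attain the elements of $L_Y$ that involve boundedly many letters of $\Gamma$.

Choose a corresponding $w$ in the same letters of $\Gamma$. Take a bounded cover in which $y$, $t$ and the letters of $Y$ are singletons. Let $Z$ be the set of representatives in $O$. Restriction gives an identity for $\pi_Zw$ in boundedly many letters. Applying the covering substitution shows that $w'=\varphi(\pi_Zw)$ is derivable.

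Since the chambers have value 1, $\varphi$ sends each letter of $Z$ to the product of the letters of its interval. Hence $\pi_Yw'=\pi_Yw$. If $\pi_{Y'}w'\ne1$, let $Y''$ be the set of letters of $Z$ whose intervals meet $Y'$. Then $\pi_{Y''}w\ne1$ and $Y''\le Y'$. Therefore $Y'\ge Y$, as required. ∎

**Proposition 3.8.** *A variety of type D satisfying* (D1)–(D3) *is Cross.*

*Proof.* **Step 1: first occurrences.** By downward induction on $i$, we put $x_i,\dots,x_r$ in the order of $\operatorname{ini}(\mathbf v)$, leaving the earlier first occurrences in place. Suppose $x_{i+1},\dots,x_r$ are sorted, but $y=x_{i+1}$ precedes $x=x_i$ in $\mathbf v$. It suffices to bring $y$ to position $i$.

Reduce $\mathbf u$. If $x\notin A_i$, take a bounded cover of the suffix from $x$, with $x$ and $y$ singletons, and apply the restricted identity.

If $x\in A_i$, put $\mathbf m=x\mathbf s_i$. In Lemma 3.5, $\alpha'$ does not involve $x$, so $\mathbf m\equiv\delta_x\mathbf m\pmod N$. Replace $\mathbf m$ by $\mathbf m^\omega\delta_x(\mathbf m)$. Now argue as before, assigning $\mathbf m^\omega$ to $x$ and $\delta_x(\mathbf m)y\mathbf s_{i+1}$ to $y$.

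**Step 2: profiles.** Among the words with this initial part that are derivably equal to $\mathbf u$, choose one maximizing $\sum|A_j|$. Do the same for $\mathbf v$. Both words are reduced.

Suppose $x\in A_j(\mathbf v)\setminus A_j(\mathbf u)$. Take a bounded cover of $\mathbf u$ with $x$ and $x_{j+1}$ singletons. The restricted identity produces an extension of $\mathbf u$ with $x\in A_j$, a contradiction. By symmetry, the profiles agree.

**Step 3: chambers.** Suppose $\mathbf u=\mathbf p\mathbf s\mathbf q$ and $\mathbf v=\mathbf p\mathbf s'\mathbf q'$, where $\mathbf s,\mathbf s'$ are the $j$th chambers. If $x_j\in A_j$, include $x_j^\omega$ in $\mathbf p$. It suffices to derive
$$\mathbf u\approx\mathbf p\,\mathbf s'^{\,\omega}\mathbf s\,\mathbf q.\tag{3.5}$$
Indeed, Lemma 3.5 then removes $\mathbf s'^{-1}\mathbf s$, and by maximality the profile is unchanged. For the last chamber we use the laws of $\operatorname{Gr}\mathbf W$ instead.

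Substitute $\mathbf c_ix_i$ for $x_i$, $i\le j$, with suitable words $\mathbf c_i$ over $A_{i-1}$. We may thus assume that the chambers of $\mathbf p$ have value 1. On words of this profile, such a substitution has an inverse of the same form, so the problem is equivalent.

Call the second occurrences in $\mathbf s$ *markers*. Let $\alpha(y)$ and $\alpha'(y)$ be the values of the parts of $\mathbf s$ and $\mathbf s'$ before the marker $y$. Identity (3.5) follows once the markers have the same order and the same values in both words.

Call a letter of $\mathbf p$ *live* if it is not in $A_j$. Each marker letter $y$ is followed in $\mathbf p$ by a live letter, since otherwise it has infinite depth. Among these live letters, let $t$ be the first with maximal $\rho$.

Write $\mathbf p=\mathbf ct\mathbf p'$. Let $O$ be the set of letters of $A_j\setminus\{y\}$ that occur in $\mathbf c$, and regard the rest of $A_j\setminus\{y\}$ as $\Gamma$. Delete the live letters of $\mathbf p'$; when an identity is applied, they are absorbed by $t$. Lemma 3.6 gives
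$$\mathbf ct\langle w\|y^\uparrow\rangle\mathbf q,\qquad w=\alpha'(y)^{-1}\alpha(y).\tag{3.6}$$
By Lemma 3.7, this identity and its restrictions to sets containing $y$ and $t$ are derivable. However, it applies directly only when its group letters are active at the marker.

*Case 1: $S$ and $O_1$ hold.* In both words, use $O_1$ to remove from each $\alpha(y)$ all letters preceding $y$ in $\operatorname{ini}(\mathbf u)$. Then use $S$ to arrange the markers in the reverse order of their first occurrences.

Delete from (3.6) all letters preceding $y$. Its remaining group letters are active at the marker. Covering reinserts the deleted letters without changing values, because the chambers of $\mathbf c$ have value 1. So we can shift each marker to its required value.

*Case 2: $G_1$–$G_4$ hold.* By (D1) and (D2), this is the only other case. Let $y$ be the first marker of $\mathbf v$ not yet matched. Then $w$ involves only letters active at the marker $y$ in $\mathbf u$. Decompose $w$ by Lemma 2.2, and cut $\mathbf c$ into *zones* at its live letters.

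Suppose two letters of $Y\cup\{y\}$ occur in one zone. Then the shift by $w_Y$ follows from one of $G_1$–$G_4$. Substitute the intervening factor for $z$ and the rest of the chamber for $h$. The letters of that factor are active at the end of the chamber.

Suppose instead that no zone contains two letters of $Y\cup\{y\}$. For $Y'\subseteq Y$, delete $O\setminus Y'$ and the inactive letters of $\Gamma$ from (3.6). The result applies to $\mathbf u$ by a substitution fixing $Y'$ and $y$, as follows.

- If a retained letter occurs once in a zone, the rest of the zone is absorbed by the neighbouring live letters.
- If it occurs repeatedly, it is active at the end of the zone. Insert the required power and its inverse there, and absorb as before.

Thus we can shift by each $\pi_{Y'}w$, hence by $w_Y$. In all, we can arrange that $\alpha(y)=\alpha'(y)$.

It remains to move $y$ past the preceding unmatched marker $x$. The gap $\alpha(x)^{-1}\alpha(y)$ now involves neither letter. If $S$ holds, apply it. Otherwise $O_1$–$O_3$ and $G_5$ hold. If no live letter separates the first occurrences of $x$ and $y$, apply $G_5$.

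In the remaining case, define $t$ and $\Gamma$ for whichever of $x,y$ first occurs later. By $O_1$–$O_3$, shift that marker until the gap is $g_0^l$, where $g_0\in F(\Gamma)$ maps to a letter $\gamma$ under some substitution. Make that substitution in $\mathbf u\approx\mathbf v$, and delete the other non-live letters of $\mathbf c$ except $x,y$. Remove the difference of the tails as in Lemma 3.6.

A bounded cover now gives an identity in boundedly many letters that transposes $x$ and $y$ across $\gamma^l$. Apply it with $g_0$ for $\gamma$, restore the value of $y$, and repeat. ∎

## 4. Necessity of the conditions

Throughout this section $\mathbf V$ is Cross, so all its subvarieties are finitely based. When an identity is applied to a word, $\varphi$ denotes the substitution used.

### 4.1. Alternation

**Lemma 4.1.** *In type A, condition* (A) *holds. In types B and C, some $R_m$ holds. In type C some $H_m$ holds, and some $P_m$ holds if $\nu$ and $\beta$ both fail.*

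*Proof.* The identity $\nu$ implies $R_2$ and $H_2$, so assume it fails. In type A assume also that $xtx^\omega\approx\bar xtx^\omega$ fails.

Let $\theta_m$ be the series in question. Since $\theta_m$ implies $\theta_{m+1}$, we have $\mathbf V\{\theta_m\}=\mathbf V\{\theta_{m+2}\}$ for large $m$. It suffices to show that any application of $\theta_{m+2}$ to a word equal in $\mathbf V$ to a side of $\theta_m$ is valid in $\mathbf V$.

Such a word has $m+1$ blocks, and all but the first are powers of a single letter. For $\sigma_m$ and $P_m$, its first block contains $x$ and $y$ once each, by Lemma 2.1 and the iteration used in its proof.

We may assume that $\varphi(x)$ and $\varphi(y)$ are non-empty. Two consecutive ones among their occurrences in $\varphi(\mathbf d_{m+2})$ lie in a common block.

If this is not the first block, both are powers of one letter. The application is then valid for $R_m$ and $H_m$. For $\sigma_m$ and $P_m$, it takes place inside a later block and changes nothing.

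If it is the first block, then the letters of $\varphi(xy)$ recur there. For $R_m$ and $H_m$ they stay alive, so the application is valid. For $P_m$ it only rearranges a power of $g$, and for $\sigma_m$ this case cannot occur. ∎

### 4.2. Varieties of types B and C

**Lemma 4.2.** *In types B and C, the identity $R^*$ holds.*

*Proof.* We may assume that $\nu$ fails. Let $N^*$ be the subgroup of all $w\in F(a,g)$ for which $\langle w\|y^\downarrow\rangle ty^\omega sa^\omega$ holds. It contains $N_1^\downarrow\cap F(a,g)$. Let $\mathbf W$ be defined in $\mathbf V$ by all the identities
$$\theta_k:\ \langle x^\downarrow\|(y^\downarrow)^{w_k}\rangle\,ty^\omega s_1a_1^\omega\cdots s_ka_k^\omega sx^\omega,\qquad w_k=(a_1\cdots a_k)^g .$$
Write $\tau(y)$ for the value, on the group letters, of the suffix after the closing of $y$ in the first block.

Consider words $\mathbf m\,ty^+sa^+$ with $\mathbf m$ over $\{a,g,y\}$. The identities of $\mathbf V$ preserve the coset $N^*\tau(y)$. This follows as in Lemma 3.2(2), after a power of $a$ in $C$ is moved out of the last block.

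An application of $\theta_k$ can change $\tau(y)$ only if both $\varphi(x)$ and $\varphi(y)$ contain $y$, while the images of the group letters do not. But then the $\varphi(a_i)$ lie in the block $y^+$, so they are empty and nothing changes. Thus $\mathbf W$ and $\mathbf V$ have the same $N^*$.

For large $k$, deduce $\theta_k$ from a finite basis of $\mathbf W$. Split a step that reverses the closings of $x$ and $y$. Some block $a_i^+$, together with its two bordering simple letters, lies in the image of one simple letter. Erase this block from that image. Delete all $a_j$ with $j\ne i$ and all simple letters after $t$, and identify $x$ with $y$.

By Lemma 3.2(2), $\tau(y)$ on one side is congruent to $\tau(x)$ on the other modulo $N_1^\downarrow(\mathbf W)$. (The erasure multiplied both by the same right factor.) Throughout the deduction, restriction to $a_i,g$ gives $\tau(x)\in N_1^\downarrow(\mathbf W)$ and $\tau(y)\in N^*a_i^g$. Hence $a^g\in N^*$. ∎

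**Lemma 4.3.** *In type C, if $\beta$ fails, then $\mathcal M$ is Cross.*

*Proof.* For $M\in\mathcal M$, define $\mathbf W_M$ in $\mathbf V$ by the identities $\langle w\|y\rangle tf$, $w\in M$, with $f$ as in (3.1). The words of Lemma 3.2(3) form a stable set. We claim that the new identities preserve $\alpha(y)$ modulo $M$.

If the pin lies after the altered factor, $\alpha(y)$ changes by a commutator that belongs to $M$. If it lies in $\varphi(y)$, then the images of the letters of $H$ occur after its second occurrence. They are therefore words over $H$, and the change is a conjugate of $\varphi(w)\in M$. Thus $M(\mathbf W_M)=M$, and $\mathcal M$ is finite.

Now split a deduction step of $\mathbf W_M$ between such words, marking the pin and $t$. Replace by $y$ every letter whose image contains $y$. Put the other letters that occur after $t$ in $H$, and the rest in $\Gamma$.

By Lemma 3.2(3), the change of $\alpha(y)$ is an admissible image of an element of $M$. The number of letters of this element is independent of the step. So $M$ is generated by the images of finitely many elements. ∎

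### 4.3. Rigid varieties of type D

Call a variety of type D *rigid* if it violates $yth^\omega y\approx yty^\omega h^\omega y$. In a non-rigid variety, $y^\omega$ can be inserted directly after $t$ in each identity of Subsection 3.3, and (D1)–(D3) hold.

Identities of a rigid variety preserve the following data.

- They preserve the initial part, since otherwise idempotents commute.
- They preserve the property that a simple letter separates the first two occurrences of $y$, by Lemma 2.1(3).
- For such $y$, they preserve the position of its second occurrence relative to every first occurrence $h$. To see this, restrict to $y,t,h$ and substitute $h^\omega$ for $h$.

The commutation identities of Subsection 3.3 preserve profiles, so imposing identities of that form preserves rigidity. For words with a fixed prefix $\mathbf ct$, let $\alpha(y)$ be the value of the factor between $t$ and the second $y$.

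**Lemma 4.4.** *In type D, condition* (D3) *holds.*

*Proof.* Assume $\mathbf V$ is rigid. Consider the words $\mathbf c_{i,j}t\mathbf mr\mathbf n$, where $\mathbf m$ contains $y$ but no $z_l$, and $\mathbf n$ contains all the $z_l$. They form a stable set. By Lemma 3.6, the identities of $\mathbf V$ preserve $\alpha(y)N_{i,j}$.

Apply to such a word an identity (3.3) with indices $i',j'$ and $w\in D_{i'+j'}$. If $\alpha(y)$ changes, then $\varphi(y)$ contains the first $y$ and all $\varphi(a_l)$ are non-empty. These images are disjoint factors of $\mathbf c_{i,j}$ and contain no $s_l$ or $z_l$. Hence $i'\le i$ and $j'\le j$. If both are equalities, $\varphi$ fixes the $a_l$, and $\alpha(y)$ is multiplied on the right by $\varphi(w)^{\pm1}$.

Let $\mathbf V_c$ be obtained by imposing (3.3) for all $w\in D_c$ and $i+j=c$. These varieties increase with $c$, and $\mathbf V_{c+1}$ has the same $N_{i,j}$ as $\mathbf V$ when $i+j\le c$. The chain stabilizes, so $D_c\subseteq N_{i,c-i}$ for some $c$ and all $i$.

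For $M\in\mathcal N_{i,j}$, impose (3.3) for $w\in M\cap D_{i+j}$. The resulting variety has $N_{i,j}=M$, so the family is finite.

Split a deduction step of that variety, marking the letters of $\mathbf c_{i,j}$, the letters $t,r$ and the second $y$. Delete the other letters whose images contain $y$ or some $z_l$; they occur only after the second $y$. Append $z_1\cdots z_j$. By Lemma 3.6, the change of $\alpha(y)$ is an image of an element of $M$ whose number of letters is independent of the step. Thus the family is Cross. ∎

### 4.4. Transposition across a gap

We treat three situations together.

| | Hypothesis on $\mathbf V$ | $\Theta(w)$ | $N$ |
|---|---|---|---|
| (H) | type C, $\nu$ fails | $\langle x^\downarrow\Vert(y^\uparrow)^w\rangle\mathbf d_2$ | $N_0^\uparrow N_1^\downarrow$ |
| (P) | type C, $\nu$ and $\beta$ fail | $\langle x\Vert y^w\rangle\mathbf d_4$ | $\{w:\langle w\Vert x\rangle tx^\omega\text{ holds}\}$ |
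| (S) | type D, rigid | $xsyt\langle x^\uparrow\Vert(y^\uparrow)^w\rangle$ | $N_{0,0}$ |

Thus $\Theta(g)$ is $H_2$, $P_4$ or $S$. In (P) the groups are abelian by Lemma 4.1. Let $d$ be the exponent of $F/N$.

In (H) and (P), a word is *shaped* if it has the simple letters, block alphabets and pins of a side of some $\Theta(w)$. In (S), the shaped words are the words $xsyt\mathbf m$, where $\mathbf m$ contains $x$ and $y$.

A shaped word has two distinguished occurrences: the closing and the opening, the two pins, or the two second occurrences. Its *gap* is $\alpha(x)^{-1}\alpha(y)$ with $x,y$ deleted. The gap is *unimodular* if its exponent sums and $d$ have greatest common divisor 1. We need three facts.

**(a)** *Identities of $\mathbf V$ preserve the shape, and the gap modulo $N$.* This follows from Lemmas 3.2 and 3.6. In (P), restrict to one pin, one group letter and $t_1$.

**(b)** *If an identity of $\mathbf V$ reverses the distinguished occurrences at a unimodular gap, then $\Theta(g)$ holds.* Substitute powers of $\bar g$ for the group letters, so that the gap becomes $g^{-1}$ modulo $N$. Shift each occurrence to the value it has on the side where it comes first. In (H) and (P), equalize the later blocks by moving elements of $C$. Then cancel.

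**(c)** *An application of $\Theta(w)$ preserves the shape and the gap. If it reverses the two occurrences, the gap is $\varphi(w)^{-1}$.* On the group letters, each commuting factor contributes the same values in either order, and the product of the two has the same value in either order. So the gap is unchanged.

For a reversal, the two occurrences must lie in $\varphi(x)$ and $\varphi(y)$. These words also occur in the prefix $xsy$, or in later blocks involving a single letter. So they are powers of $x$ and $y$, which gives the second assertion.

**Lemma 4.5.** *Suppose $\Theta(g)$ fails. Then $F'\subseteq N$ in* (H) *and* (S). *Moreover, $P^*$ holds in* (P)*, and $O_1,O_2$ hold in* (S).

*Proof.* Suppose $F/N$ is non-abelian, and take $p$ from Lemma 2.3. Impose on $\mathbf V$ all $\Theta(w_k)$ with $w_k=g^p\prod_{i\le k}[a_i,b_i]$, obtaining $\mathbf W$. By (a)–(c), identities of $\mathbf W$ preserve the gap modulo $N$ and cause no reversal at a unimodular gap.

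Deduce $\Theta(w_k)$ from a finite basis of $\mathbf W$. Split a reversing step, marking the simple letters and the distinguished occurrences. For each letter $\xi$ whose image contains a group letter, delete the group letters from that image and append $\bar\xi$. Regard these $\xi$ as new group letters.

We obtain a reversal between shaped words. Its gap $w$ has a number of letters independent of $k$, and some image of $w$ is congruent to $w_k^{-1}$ modulo $N$. The greatest common divisor of $d$ and the exponent sums of $w$ therefore divides $p$. It is not 1, so $w\in F^pF'$. For large $k$ this contradicts Lemma 2.3.

Now suppose $P^*$, $O_1$ or $O_2$ fails. Let $d_0>1$ be the least exponent for which that identity holds with $a^{d_0}$ in place of $a$ in the commuting factor. Let $p$ be a prime dividing $d_0$; then $p\mid d$. With $w_k=g^pa_1\cdots a_k$, impose for all $k$ the respective identity:
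$$\langle x\|y^{w_k}\rangle\,\mathbf d_4\,s_1a_1^\omega\cdots s_ka_k^\omega,$$
$$a_1s_1\cdots a_ks_k\,xsyt\,\langle x^\uparrow\|(y^\uparrow)^{w_k}\rangle,$$
$$xsy\,z_1a_1\cdots z_ka_k\,t\,\langle x^\uparrow\|(y^\uparrow)^{w_k}\rangle\,rz_1\cdots z_k .$$
If one of these reverses a shaped word, there is no room for non-empty images of the $a_i$. The gap is then a $p$th power. So the resulting variety $\mathbf W$ again causes no reversal at a unimodular gap.

Along a deduction in $\mathbf W$ of one of the new identities, the exponents of $a_i$ in $\alpha(x)$ and $\alpha(y)$ are constant modulo $p$. To see this, restrict to $a_i$, one of $x,y$, and the separating letters. The identities of $\mathbf V$ preserve the exponent modulo $d_0$, by the definition of $d_0$.

The new identities preserve it exactly. In (S) this is the computation in (c). In (P) the restricted word has the form $\mathbf m\,tx^+sa^+$. If one of $\varphi(x),\varphi(y)$ contains the pin, then the other lies between two later occurrences of $x$, and so is empty.

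For large $k$, split a reversing step of this deduction. In (P), some block $a_i^+$ and its bordering simple letters lie in the image of one simple letter. In (S), the first $a_i$ and its neighbour $s_i$ or $z_i$ lie in the image of one letter, for some $i$. By rigidity, this letter occupies the same place on both sides. It does not recur before the distinguished occurrences.

Erase $a_i$ from that image, and delete the other $a_j$ and the extra separating letters. We obtain a reversal between shaped words. Its gap has exponent $-1$ modulo $p$ in $a_i$, and exponent $-p$ modulo $d$ in $g$. It is unimodular, a contradiction. ∎

### 4.5. Blocking a second occurrence

**Lemma 4.6.** *In type D, failure of $O_1$ implies $G_1$–$G_4$, and failure of $S$ implies $G_5$.*

*Proof.* The variety $\mathbf V$ is rigid. Suppose the relevant identity $\theta=G_l$ fails. Its prefix before $t$ contains a factor $pzq$, where $p,q$ are letters.

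Form $\theta_k$ by prefixing $h_1s_1\cdots h_ks_k$ and replacing $h^\omega$ by
$$\mathbf h=g^{-1}yh_1\cdots h_kg\quad(l\le4),\qquad \mathbf h=fh_1\cdots h_kf\quad(l=5),$$
where $f$ counts as a group letter. Let $\mathbf W$ be defined in $\mathbf V$ by all $\theta_k$. Call an application of $\theta_k$ *effective* if it changes $\alpha(y)$ or, for $l=5$, reverses the second occurrences of $x$ and $y$.

In an effective application, $\varphi(p)$ and $\varphi(q)$ are non-empty. The factor $\varphi(pzq)$ contains no simple letter and lies before $t$. This is impossible when the prefix is $asy$ or $xsy$. By Lemma 3.6 and (a)–(c), $\mathbf W$ still violates $O_1$ or $S$, respectively.

Next, consider a word equal in $\mathbf W$ to a side of $\theta$. By rigidity, the first $h$ separates the second $y$ from the second $z$. In an effective application, the letters of $\varphi(pq)$ are active in the chamber of the second $y$, so they are neither $z$ nor $z'$. This forces $z$ to occur in $\varphi(z)$.

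But $\varphi(\mathbf hz)$ contains no first occurrence, so the second $z$ lies in that same chamber. This is a contradiction. Thus no application is effective. By Lemma 3.6, and by the argument of (b) when $l=5$, $\mathbf W$ violates $\theta$.

Now take any word equal in $\mathbf W$ to a side of $\theta_k$. We claim that each second $h_i$ lies after the second $y$ (and $x$, if $l=5$) and before the second $z$. For $l=5$ this follows from (a) and (b) for $\mathbf W$, since the relevant gaps have exponent $\pm1$ in $f$.

Let $l\le4$. If the second $h_i$ preceded the second $y$, restriction to $h_i,s_i,y,g$ and Lemma 3.6 would put some $g^jy$ in $N_{0,0}(\mathbf W)$. If the second $z$ preceded the second $h_i$, restriction to $h_i,s_i,z,t,g$ would put some $g^ja_1^g$ in $N_{1,0}(\mathbf W)$. Either conclusion implies $O_1$, which proves the claim.

For $l\le4$, let $N_\theta$ be the subgroup of words that may replace the group word of $\theta$ to give an identity of $\mathbf W$. In a deduction of $\theta_k$ from a finite basis of $\mathbf W$, some step changes the coset $\alpha(y)N_\theta$. For $l=5$, some step reverses $x$ and $y$. Split this step as $\psi(\mathbf a)\to\psi(\mathbf b)$.

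If the second $h_i$ comes from a non-first occurrence of a letter $\xi$, then $\psi(\xi)=h_i$, because the first $h_i$ is isolated by simple letters. So for large $k$, some second $h_i$ comes from the first occurrence of a letter $\xi$. Insert $h^\omega$ next to it in $\psi(\xi)$.

The first $h$ now separates the second $y$ (and $x$) from the second $z$. By rigidity this holds on both sides. Delete all $h_j$ and $s_j$. For $l\le4$, Lemma 3.6 shows that the step did not change the coset. For $l=5$, the argument of (b) gives $\theta$ in $\mathbf W$. Both are contradictions. ∎

## 5. Characterization of Cross varieties

We use the following facts from [3, proofs of Propositions 3.7 and 3.18 and of Theorem 4.1]; see also [7, Corollary 5.6]. Let $\mathbf U$ be an aperiodic variety that has $xy$ as an isoterm, satisfies $xyx\approx xyx^2$, and excludes the 22 varieties.

- **(U1)** If $\mathbf U$ satisfies $x^2y\approx x^2yx$, then for some $k$ the word $\mathbf z_k$ is equal in $\mathbf U$ to a word beginning with $x_0^2$.
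- **(U2)** If $\mathbf U$ satisfies neither $x^2y\approx x^2yx$ nor $xyx\approx x^2yx$, then it satisfies $xzyxty\approx xzxyxty$ and $xty^2x\approx xty(yx)^2$.
- **(U3)** If $\mathbf U$ satisfies $xyx\approx x^2yx$, then one of two things holds. Either $\mathbf U$ satisfies $xty^2x\approx xtxy^2x$ or its dual, or it satisfies $x^2y^2\approx(xy)^2$ and its bands satisfy $xyzx\approx xyxzx$.

**Proposition 5.1.** *Let $\mathbf V$ be periodic, neither commutative nor completely regular, with $\operatorname{Gr}\mathbf V$ Cross. If $\mathbf V$ excludes the 22 varieties of* [3]*, then $\mathbf V$ or its dual is of type A, B, C or D.*

*Proof.* The word $xy$ is an isoterm. Suppose $xyx$ is an isoterm too. As in Case 1 of [3, Theorem 4.1], excluding $\mathbf Y_1$ and $\mathbf Y_2$ gives the two identities of type A, up to duality. Excluding $\mathbf L$ gives the non-isoterm.

Otherwise we may assume $xyx\approx x^pyx^q$ with $q\ge2$. If $p=0$, then $xyx\approx yx^2$, and the dual is of type A. If $p\ge1$, applying the identity $n$ times gives $xyx\approx xy\bar x$.

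Now $\mathbf V$ is locally finite and excludes the Brandt monoid. So the regular $\mathcal D$-classes of its finite members are completely simple semigroups [1]. If one is not orthodox, then $\mathbf V$ contains $T^1$, where $T$ is the Rees matrix semigroup over some $\mathbb Z_p$ with sandwich matrix $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$.

In any restriction of a word, $T^1$ detects the first letter and the letter following a given simple letter. So in every identity of $\mathbf V$, corresponding blocks have equal initial parts. Such identities hold in
$$\mathbf E=\operatorname{var}\{xyx\approx x^2yx\approx xyx^2,\ xy^2x\approx x^2y^2\},$$
which contains the excluded variety $\mathbf R$. Hence $\mathbf V$ satisfies (2.1).

Put $\mathbf U=\mathbf V\{x^n\approx x^{n+1}\}$. If a stable set of $\mathbf V$ is closed under the replacements $\mathbf w^n\leftrightarrow\mathbf w^{n+1}$, then it is stable for $\mathbf U$. All sets used below have this closure property.

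Suppose $\mathbf V$ satisfies $\lambda$. Consider the property $x_0^\omega\mathbf w\approx\mathbf w$ of the words $\mathbf w$ equal to $\mathbf z_k$ in $\mathbf U$. It is preserved by identities of $\mathbf V$.

It also passes between words of equal profile, by (3.4). Indeed, either all these words begin with $x_0$, so that $\varphi(x_0)$ is a power of $x_0$, or idempotents commute. In both cases $x_0^\omega\varphi(x_0)^\omega\approx\varphi(x_0)^\omega$. The replacements above preserve profiles, so (U1) yields $\kappa_k$. Thus $\mathbf V$ is of type D.

The dual of $\lambda$ implies $\beta$ by Lemma 2.1(3), and is handled dually. So assume that $x^+t$ and $tx^+$ are stable.

Suppose $\beta$ fails. By (U2), the set $xzyx^+ty^+$ is not stable. By Lemma 2.1, $\mathbf V$ satisfies some
$$xzyx^ity^j\approx xzx^ayx^bty^c,\qquad a\ge1 .$$
So the left side absorbs $x^\omega$ after $z$. Adjusting $i$ and $j$ gives the first identity of (2.2).

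Similarly, $\mathbf V$ satisfies some $xty^ix^j\approx xt\mathbf w$, where $\mathbf w$ has a factor $xy$. By the first identity of (2.2), $xt\mathbf w$ absorbs $x^\omega$ after $t$. This remains true when $ty^l$ is substituted for $t$. The second identity of (2.2) follows, and $\mathbf V$ is of type C.

Suppose $\beta$ holds and $\mathbf U$ satisfies $xty^2x\approx xtxy^2x$. Put $f=(y^\omega x^\omega)^\omega$. The sets $x^+ty^+x^+$ and $x^+ty\{x,y\}^*$ are not stable. Substituting idempotents gives, respectively,
$$x^\omega ty^\omega x^\omega\approx x^\omega tf\qquad\text{and}\qquad x^\omega tf\approx x^\omega tx^\omega f .$$
Hence $x^\omega ty^\omega x^\omega$ absorbs $x^\omega$ after $t$.

Further, $x^\omega t\bar yx^\omega\approx x^\omega t\mathbf m$, where $\mathbf m=\bar yf\approx\mathbf m^\omega x^\omega\mathbf m$. Substituting $\mathbf m$ for $y$ gives the second identity of (2.2). With $\beta$, it implies the first. So $\mathbf V$ is of type C. The dual case is symmetric.

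In the last case of (U3), the idempotents generate aperiodic submonoids, so they form regular bands. Then $\bar x\bar y=\bar x(x^\omega y^\omega)\bar y$ lies in the minimal ideal over $\{x,y\}$. So the group elements form an orthodox completely regular monoid with a regular band of idempotents. Such monoids satisfy $xyzx\approx xyx^\omega zx$ [18, Chapter V]. Thus $\mathbf V$ is of type B. ∎

**Theorem 5.2.** *Let $\mathbf V$ be a variety of monoids that is not completely regular. Then $\mathbf V$ is Cross if and only if it excludes $\mathbf{Com}$, its groups form a Cross variety, and either $\mathbf V$ is commutative or, up to duality, one of the following holds:*

1. *$\mathbf V$ is of type A and satisfies* (A);
2. *$\mathbf V$ is of type B and satisfies* (B);
3. *$\mathbf V$ is of type C and satisfies* (C1)–(C3);
4. *$\mathbf V$ is of type D and satisfies* (D1)–(D3).

*Proof.* Excluding $\mathbf{Com}$ is equivalent to periodicity, and periodic commutative varieties are Cross [9]. In the other cases, sufficiency follows from Propositions 3.1, 3.3 and 3.8.

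Conversely, a Cross variety excludes $\mathbf{Com}$ and the 22 varieties, and its groups form a Cross variety. If it is not commutative, Proposition 5.1 gives its type.

Lemmas 4.1 and 4.2, with their duals, give (A), (B) and (C1). Condition (C2) follows from $\nu$ or from Lemma 4.5. If $\beta$ fails, then (C3) follows from Lemma 4.3 when $\nu$ holds, and from Lemmas 4.1 and 4.5 when it does not. Lemmas 4.4–4.6 give (D1)–(D3). ∎

**Corollary 5.3.** *Suppose all groups in $\mathbf V$ are nilpotent. Then Theorem 5.2 remains true with* (D3)*, the condition on $\mathcal M$, and the condition on $\operatorname{Gr}\mathbf V$ omitted. Thus, among varieties with nilpotent subgroups that are not completely regular, the Cross property is characterized by identities alone.*

*Proof.* A periodic variety of nilpotent groups has bounded class $c$ and is locally finite. Hence $D_{c+1}=1$. By Lemma 2.2, a subgroup invariant under the deletion of letters of $\Gamma\cup H$ is generated by its elements involving at most $c$ such letters. So the fully invariant subgroups, $\mathcal M$ and all $\mathcal N_{i,j}$ form Cross families.

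The inclusion in (C2) says that, for some word $w(g,f)$, both $\langle w\|y^\uparrow\rangle$ and $\langle w^{-1}[g,f]\,\|\,y^\downarrow\rangle ty^\omega$ hold. ∎

**Remark 5.4.** Nilpotency cannot be weakened to solvability. Take $n=6$, and define $\mathbf V$ by (2.1), $\lambda$, $\kappa_2$, $S$, $G_1$–$G_4$, and the identities $ewe\approx e$, where $w$ is a law of the symmetric group $S_3$ and $e=e_{\operatorname{alf}(w)}$. Then $\operatorname{Gr}\mathbf V=\operatorname{var}S_3$ is Cross, and (D1) and (D2) hold.

Every application of these identities to a word $\mathbf c_{i,0}t\mathbf m$, where $\mathbf m$ contains $y$, preserves this form and the value $\alpha(y)$. For $S$ and the $G_l$, this was checked in Subsections 4.4 and 4.5. The others only insert or remove factors of value 1 after $t$, without changing the value preceding the second $y$.

Hence $N_{i,0}=1$, while $1\ne[g,a_1,\dots,a_i]\in D_i$. So (D3) fails and $\mathbf V$ is not Cross.

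## References

1. J. Almeida, *Finite Semigroups and Universal Algebra*, World Scientific, 1994.
2. R. M. Bryant, The laws of finite pointed groups, *Bull. London Math. Soc.* 14 (1982).
3. S. V. Gusev, Cross varieties of aperiodic monoids, arXiv:2608.06982.
4. S. V. Gusev, Cross varieties of aperiodic monoids with commuting idempotents, arXiv:2004.03470.
5. S. V. Gusev, E. W. H. Lee, W. T. Zhang, Characterization of Cross varieties of $J$-trivial monoids, arXiv:2601.20222.
6. S. V. Gusev, Y. X. Li, W. T. Zhang, Limit varieties of monoids satisfying a certain identity, *Algebra Colloq.* 32 (2025).
7. S. V. Gusev, O. B. Sapir, Limit varieties of aperiodic monoids, arXiv:2510.06854.
8. S. V. Gusev, B. M. Vernikov, Chain varieties of monoids, *Dissertationes Math.* 534 (2018).
9. T. J. Head, The varieties of commutative monoids, *Nieuw Arch. Wisk.* 16 (1968).
10. M. Jackson, Finiteness properties of varieties and the restriction to finite algebras, *Semigroup Forum* 70 (2005).
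11. M. Jackson, E. W. H. Lee, Monoid varieties with extreme properties, *Trans. Amer. Math. Soc.* 370 (2018).
12. P. A. Kozhevnikov, On nonfinitely based varieties of groups of large prime exponent, *Comm. Algebra* 40 (2012).
13. E. W. H. Lee, Maximal Specht varieties of monoids, *Mosc. Math. J.* 12 (2012).
14. E. W. H. Lee, Almost Cross varieties of aperiodic monoids with central idempotents, *Beitr. Algebra Geom.* 54 (2013).
15. G. A. Miller, H. C. Moreno, Non-abelian groups in which every subgroup is abelian, *Trans. Amer. Math. Soc.* 4 (1903).
16. H. Neumann, *Varieties of Groups*, Springer, 1967.
17. S. Oates, M. B. Powell, Identical relations in finite groups, *J. Algebra* 1 (1964).
18. M. Petrich, N. R. Reilly, *Completely Regular Semigroups*, Wiley, 1999.
19. M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, *Izv. Akad. Nauk SSSR Ser. Mat.* 51 (1987).
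20. O. B. Sapir, Limit varieties of $J$-trivial monoids, arXiv:2003.09950.
21. S. L. Wismath, The lattices of varieties and pseudovarieties of band monoids, *Semigroup Forum* 33 (1986).
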